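\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lam}{\lambda}
\newcommand{\lin}{\multimap}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\bul}{{\bullet}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\cont}[1]{\langle #1\rangle}
\newcommand{\Aut}{\mathcal{A}}
\newcommand{\Tr}{\mathcal{T}}

\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Optimal Reduction without the Oracle:\\
Expressive Completeness of Elementary Affine Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
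\maketitle

\section*{Introduction}

Lamping's implementation~\cite{Lamping} of L\'evy's optimal
reduction~\cite{Levy} has two parts (see~\cite{AG}). The
\emph{abstract algorithm} rewrites a graph of abstractions, applications
and fans. The \emph{oracle} tells it whether two fans that meet are
partners, which annihilate, or unrelated, in which case they copy each
other. For terms typeable in Elementary Affine Logic (EAL) the oracle can
be dropped: each fan gets a fixed label, and partners are recognized by
comparing labels~\cite{Asperti,ACM,BCD}. Coppola and Martini~\cite{CM}
designed a type inference algorithm for EAL in order to exploit this.
Their declared aim was to recognize the terms that need no oracle. They
noted that no characterization of these terms was known, EAL typeability
being only a sufficient condition.

Two questions thus remain. Can a better discipline than EAL, or a
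cleverer choice of labels, let us compute more without the oracle? And is
the oracle ever needed because of \emph{what} a program computes, rather
than because of the way it happens to be written?

We answer both for simply typed programs with recursion, two programs
being equivalent when they generate the same, possibly infinite, tree.
Our main result (Theorem~\ref{th:main}) is a converse of the soundness of
EAL: \emph{every program that can be reduced without the oracle is
equivalent to a program typeable in EAL, of no greater type order}.
Moreover, the trees of these programs are exactly those of higher-order
pushdown automata. The labels need not come from a type system, and they
need not be arranged in levels. Different copies of a fan may even get
different labels, by an arbitrary rule, provided that finitely many
labels are used. A theorem of Parys~\cite{Parys} then gives a program of
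order~2 such that \emph{every equivalent program, of any order, needs the
oracle} (Corollary~\ref{cor:sep}).

A graph with $k$ labels is read back by a token carrying $k$ independent
stacks, and in general two stacks already simulate a Turing machine. The
work is to show that, when the labels pair the fans correctly, these
stacks fit into one higher-order stack. Section~\ref{sec:paths} studies
the paths of the token. Section~\ref{sec:sim} defines an automaton that
follows them, and that forgets information whenever it cannot locate it
in its store. Section~\ref{sec:prop} proves that it never lacks the
information it needs.

Type inference for EAL was later made polynomial by Baillot and
Terui~\cite{BT}. Knapik, Niwi\'nski and Urzyczyn~\cite{KNU} proved that
higher-order pushdown automata generate the same trees as \emph{safe}
recursion schemes. We borrow from them the idea of saving the store at a
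level determined by the order of a variable, and their translation of
automata into schemes. Unrestricted schemes correspond to automata with
an extra operation, \emph{collapse}~\cite{HMOS}, so our result identifies
the expressive power added by the oracle with that added by collapse.
Replacing a collapse by the search for a marker goes back to Aehlig, de
Miranda and Ong~\cite{AMO}, who do so for nondeterministic word automata
of order~2. Blum and Ong~\cite{BO} showed that safe terms need no
renaming of variables; Proposition~\ref{prop:labels} gives an analogue
for fans. Token machines have been used to turn linear and almost affine
terms into automata by Clairambault and Murawski~\cite{ClM} and by
Nguy\^en and Vanoni~\cite{NV}.

\section{Programs, paths and labels}
\label{sec:paths}

Simple types are built from $o$ by $\to$, with $\ord(o)=0$ and
$\ord(A\to B)=\max(\ord(A)+1,\ord(B))$. Fix finitely many constants
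$c:o^r\to o$, among them $\bot:o$. A \emph{program} is a finite set of
equations $F=M_F$, where $F$ is a typed \emph{name} and $M_F$ is a simply
typed $\lam$-term of the same type. The term $M_F$ may contain constants
and names, but no free variable. One name, of type $o$, is the main one.
The \emph{order} of the program is the largest order of the type of a
subterm. The program \emph{generates} the B\"ohm tree of its main name,
with $\bot$ wherever there is no head normal form. Programs are thus the
usual higher-order recursion schemes. A variable is \emph{shared} if it
has at least two occurrences.

\subsection{The token machine}

Fans are paired by following the paths of context semantics~\cite{GAL}.
We describe these paths by the interaction abstract machine~\cite{DR},
in a presentation close to~\cite{ADV}.

Let $\Tr$ be the syntax tree obtained from the main name by giving every
occurrence of a name $F$ one child, a fresh copy of $M_F$. An
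\emph{argument} is the right child of an application. Logs and entries
are defined by mutual induction.
\begin{itemize}
\item A \emph{log} for a node $v$ is a list with one entry for each
  argument on the path from the root to $v$ ($v$ included), outermost
  first.
\item An \emph{entry} is a pair $\ell=(v,L)$, where $v$ is an occurrence
  of a variable or constant and $L$ is a log for $v$.
\end{itemize}
If $v$ is a variable, then $\ell$ has the type of $v$, and we split
$L=\out(\ell)\,\inn(\ell)$ so that $\out(\ell)$ is a log for the binder
of $v$. If $v$ is a constant, then $\ell$ has type $o$, $\out(\ell)=L$,
and $\inn(\ell)$ is empty. We write $\ord(\ell)$ for the order of the type
of $\ell$.

The only \emph{tape} for $o$ is the empty word. A tape for $A\to B$ is
either $\bul T$, with $T$ a tape for $B$, or $\ell T$, with $\ell$ an
entry of type $A$ and $T$ a tape for $A$. The left end is the top. Note
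that \emph{the orders of the entries on a tape strictly decrease from top
to bottom}.

A state $(v,d,L,T)$ consists of a node, a direction, a log and a tape.
The initial state is at the root, with direction $\dn$ and empty log and
tape. The transitions are in Figure~\ref{fig:iam}. They are
deterministic, apart from the choice of a child in rule~6. A \emph{run}
is a sequence of transitions from the initial state. Rules 4 and~6
\emph{open} the entry $\ell$, and rule~$4'$ \emph{closes} it. Entries are
compared as values, so the same entry may be opened several times in a
run.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{.94\textwidth}
\[
\begin{array}{rrcll}
1.&(M\,N,\dn,L,T)&\to&(M,\dn,L,\bul T)\\
2.&(\lam x.M,\dn,L,\bul T)&\to&(M,\dn,L,T)\\
3.&(F,\dn,L,T)&\to&(M_F,\dn,L,T)\\
4.&(v,\dn,L,T)&\to&(u,\up,\out(\ell),\ell T)&
   \ell=(v,L),\ u\text{ binds }v\\
5.&(M,\up,L,\ell T)&\to&(N,\dn,L\ell,T)&\text{below a node }M\,N
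\end{array}
\]
Each of these rules has a mirror image, numbered $1'$ to $5'$, obtained
by exchanging the two sides and reversing both directions.

\smallskip
6.\ At an occurrence $v$ of $c:o^r\to o$, the state $(v,\dn,L,\bul^r)$
outputs $c$. The $i$-th subtree is generated from
$(v,\up,L,\bul^{i-1}\ell)$, where $\ell=(v,L)$.
\end{minipage}}
\caption{The token machine.}
\label{fig:iam}
\end{figure}

Inspection of the rules gives three invariants. The tape is a tape for
the type of the current node. Each entry of a log has the type of its
argument. Finally, \emph{the direction is $\dn$ exactly when the tape
holds an even number of entries}. In particular the token never moves up
at a node of type $o$.

For a list $E$ of entries, define the list $\cont{E}$ by replacing each
member $\ell$ of $E$ with $\cont{\inn(\ell)}$ followed by $\ell$. The
elements of $\cont{\inn(\ell)}$ are said to be \emph{inside} $\ell$. The
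\emph{row} of a state is its log followed by the entries of its tape, top
first. If $E$ is the row, the elements of $\cont{E}$ are the \emph{open}
entries. An opening inserts one element in $\cont{E}$, a closing deletes
one, and the other steps leave $E$ unchanged. For $\ell=(v,L)$ put
\[
O(\ell)=\cont{L},\qquad \rk(\ell)=1+\max\{\rk(m):m\in L\},
\]
with $\max\emptyset=0$. All elements of $O(\ell)$ have smaller rank than
$\ell$.

The first part of the next lemma is the well known symmetry between call
paths and return paths~\cite{AL,DR}.

\begin{lemma}
\label{lem:return}
No run gets stuck, and entries of type $o$ are never closed. If $E$ is
the row of a reachable state, then ranks strictly increase along
$\cont{E}$.
\end{lemma}
\begin{proof}
By the invariants, a run could only get stuck at an abstraction reached
downwards with an entry on top of the tape, if rule~$4'$ did not apply.
Let us follow an entry $\ell$ from a step that opens it. Its
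\emph{height} on the tape is the number of entries from $\ell$ down to
the bottom.

First $\ell$ lies on the tape at odd height; call this its \emph{outward
trip}. Whenever it is on top, the direction is $\up$. So the trip can
only end by rule~5, at some argument $N$ with a log $L\ell$. While $\ell$
is in the log, the token stays in the subtree $N$ and the log begins with
$L\ell$. Rule~4 may move $\ell$ inside another entry, but the closing of
that entry reinstates the same node and log. Hence $\ell$ can return to
the tape only by rule~$5'$, at $N$, with log $L\ell$. This is impossible
at type $o$. Otherwise $\ell$ starts its \emph{return trip}, at even
height. The steps of the outward trip did not depend on the tape below
$\ell$. By determinism, the return trip consists of their mirror images
in reverse order, and ends with the closing of $\ell$. This proves the
first sentence.

For the second we use induction on the run. Only the opening of an entry
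$\ell$ matters. If the tape has no entries before this step, the new list
is $O(\ell)$ followed by $\ell$, and is increasing. Otherwise the topmost
entry $m$ has even height, so it is on its return trip. The new state
then has the same log, and the same tape down to $m$, as an earlier
state. Thus the new list is increasing up to $m$, and from $m$ on it has
not changed.
\end{proof}

So each open entry occurs once in $\cont{E}$. We shall use the following
consequence throughout.

\begin{fact}
\label{fact:moment}
When $\ell$ is opened or closed, let $R$ be the list of the entries below
it on the tape. The open entries of rank less than $\rk(\ell)$ are those
of $O(\ell)$. Those of greater rank are those of $\cont{R}$. Every member
of $R$ has order less than $\ord(\ell)$.
\end{fact}

The next fact is the standard correctness of context semantics; we recall
the argument.

\begin{fact}
\label{fact:readback}
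The token machine generates the same tree as the program.
\end{fact}
\begin{proof}
Start the token at $(v,\up,L,\bul^{i-1}\ell T)$. If $\ell$ leaves the tape
at an argument $N$ with log $K\ell$, call $(N,K)$ the $i$-th
\emph{actual parameter} of $(v,L)$. It depends neither on $\ell$ nor on
$T$. Read $(v,L)$ as a closure, in which each free variable is bound to
the first actual parameter of its binder, taken with the appropriate
prefix of $L$. By induction on the run, a state with no entry on its tape
is a configuration of Krivine's machine, whose stack is the list of its
actual parameters. Indeed, rules 1--3 are Krivine's steps for
applications, abstractions and names. Rule~4 and the outward trip jump to
the closure of the variable. They preserve the stack, since the return
trip leads back to the occurrence. Rule~6 and the outward trip jump to
the $i$-th argument of the constant.
\end{proof}

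A \emph{period} of an entry is a maximal interval of the run during which
it is open. An entry is open throughout every period of an entry that it
is inside.

\begin{lemma}[Stability]
\label{lem:stable}
Let $p$ be open in a reachable state, and let $\rk(e)<\rk(p)$. Suppose
that $p$, and every open entry having $p$ inside, has order at least
$\ord(e)$. Then $e$ is open if and only if $e\in O(p)$.
\end{lemma}
\begin{proof}
The equivalence holds at the last opening of $p$, by
Fact~\ref{fact:moment}. Suppose that $e$ is opened or closed at a later
step. By the same fact, $p$ is then inside a tape entry $m$ with
$\ord(m)<\ord(e)$. By hypothesis $m$ is not open now. So the step belongs
to a completed period of $m$, contained in the current period of $p$. At
both ends of that period, $e$ is open if and only if $e\in O(m)$.

If two entries having $p$ inside are open together, one is inside the
other. Hence the periods just found are nested or disjoint. The maximal
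ones cover all the changes of $e$, and none of them has a net effect
on~$e$.
\end{proof}

\subsection{Doing without the oracle}

The sharing graph of a program is $\Tr$ with a fan joining the
occurrences of each shared variable to its binder. Rules 4 and~$4'$ cross
this fan in opposite directions. The oracle pairs the two crossings that
delimit a period: the second leaves by the branch through which the first
entered. In the abstract algorithm without oracle, two facing fans
annihilate if their labels agree and pass through each other otherwise.
Along a path, therefore, the crossings with a given label cancel like
parentheses. The labels replace the oracle when these two pairings agree.

\begin{definition}
\label{def:correct}
A \emph{labelling} is any function from the entries of shared variables
to a finite set. It is \emph{static} if it depends only on the variable
in the text of the program. It is \emph{correct} if, in every run, a
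labelled entry is closed only when it is the most recently opened among
the open entries with its label. A program is \emph{oracle-free} if it
has a correct labelling.
\end{definition}

The usual algorithm without oracle has a static labelling. Admitting the
others makes our main result stronger. We do not count as oracle-free a
reduction that pairs fans wrongly and obtains the right result by
accident. Nothing is gained by splitting a fan into a tree of binary fans
with different labels: every occurrence crosses the root of that tree, so
if all binary fans are paired correctly, the labels of the roots form a
correct labelling.

\begin{remark}
The term $(\lam n.\,n\,(\lam y.\,n\,(\lam z.y)))\,(\lam x.\,x\,(x\,c))$,
shown in~\cite{CM} to have no EAL type, has no correct static labelling.
Its run opens two entries for $x$, and closes the first while the second
is still open, inside an entry for $y$. Here the need for the oracle is
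an accident of syntax, since the term is equivalent to $c$.
\end{remark}

We finally define two classes of programs. A program is \emph{safe} if
the free variables of each argument of order $k$ have order at least $k$.
For EAL we use the types $o$, $A\lin B$, $!A$ and the terms
\[
t::=x\mid c\mid F\mid\lam x.t\mid t\,t\mid\ !(t)[t_1/x_1,\ldots,t_k/x_k].
\]
In the last clause, $t$ is in a \emph{box} and the $t_i$ are outside it.
The free variables of $t$ are the $x_i$, and each occurs once. If $t:B$
with $x_i:A_i$, and $t_i:{!A_i}$, then the whole term has type $!B$.
Abstraction and application are typed as usual, and constants have types
$o\lin\cdots\lin o$. A $\lam$-bound variable may occur more than once only
if its type begins with $!$. As in~\cite{CM}, only variables are
contracted. Each name has a fixed type and occurs outside all boxes, so
that unfolding does not change depths. The main name has type
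$!\cdots!o$. A program is \emph{EAL-typeable} if it is obtained from such
a system of equations by performing the substitutions and erasing
every~$!$.

\section{The simulation}
\label{sec:sim}

\subsection{An example}

Let $d,s,c$ be constants of arities $2,1,0$, and consider
\[
(\lam f.\,d\,(f\,s)\,(f\,s))\ \bigl(\lam y.\,(\lam g.\,g\,(g\,c))\,(\lam z.\,y\,z)\bigr).
\]
Below $d$, the token opens entries for $f$, $g$ and $y$, in this order.
The entry for $g$ is inside the one for $y$. The token then closes $f$ and
outputs $s$. Looking for the argument of $s$, it opens $f$ again and
closes $y$. Soon afterwards it closes $g$, and at this point it must know
from which occurrence of $g$ it came.

Suppose that we keep the log on a pushdown, with one symbol per entry.
Opening $y$ pops the symbol for $g$, so we first save a copy of the store,
to be restored when $y$ is closed. In general many more copies are saved
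in the meantime, and we have no pointer to the right one.

We therefore \emph{colour} each copy with the labels of the entries it
protects, here the label of $g$. If the copy has a colour that no later
copy has, we can find it by searching for that colour. If it has none, we
give up on it, push blanks in place of the missing symbols, and go on. A
blank does no harm for a variable with one occurrence. For a shared
variable, we shall see that another open entry with the same label
prevents the closing for as long as the blank is there. To make this
true, a colour must record a type order as well as a label.

\subsection{Higher-order pushdown automata}

A \emph{store} of order $n$ is a tuple of stacks $(s_1,\ldots,s_n)$. The
stack $s_1$ holds symbols from a finite alphabet. For $k\ge2$, the stack
$s_k$ holds stores of order $k-1$, called \emph{snapshots}. Besides push
and pop on $s_1$, there are two operations for each $k\ge2$.
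The operation $\mathsf{save}_k$ pushes a copy of $(s_1,\ldots,s_{k-1})$ on
$s_k$. The operation $\mathsf{restore}_k$ pops a snapshot from $s_k$ and
puts it in place of $(s_1,\ldots,s_{k-1})$. These are the usual
$\mathrm{push}_k$ and $\mathrm{pop}_k$ on nested stacks.

An \emph{automaton of order $n$} has finitely many states. According to
its state and the top of $s_1$, it performs an operation and changes
state, or it outputs a constant of arity $r$ and continues in $r$ states,
each with the current store. It is deterministic, and a branch with no
further output yields $\bot$. We use two harmless extensions.

\begin{lemma}
\label{lem:map}
Allowing an automaton to apply a function $f$ to all the symbols in
$s_1,\ldots,s_k$, including those within snapshots, does not change the
trees generated at order $n$.
\end{lemma}
\begin{proof}
Apply the functions lazily. The state holds functions $u_1,\ldots,u_n$ on
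the alphabet, where $u_i$ is still to be applied to the contents of $s_i$.
The new operation replaces $u_i$ by $f\circ u_i$ for $i\le k$. To push
$\gamma$, push $(\gamma,u_1)$ and reset $u_1$ to the identity. A top
symbol $(\gamma,u)$ is read as $u_1(\gamma)$, and popping it replaces
$u_1$ by $u_1\circ u$. For $\mathsf{save}_k$, record $(u_1,\ldots,u_k)$ in
the snapshot, by pushing it temporarily on $s_1$, and reset $u_k$. When
$\mathsf{restore}_k$ finds $(u_1',\ldots,u_k')$, replace simultaneously
each $u_i$, $i\le k$, by $u_k\circ u_i'$.
\end{proof}

\begin{lemma}
\label{lem:choice}
Consider an automaton of order $n$ with a failure state, and with finitely
many choices at some silent steps. Suppose that the choices can be made,
as a function of the past, so that no branch fails. Then they can be so
made that, in addition, the resulting tree is generated by an ordinary
automaton of order $n$.
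\end{lemma}
\begin{proof}
We use three known results~\cite{Caucal,CW,KNU}. The configuration graph
belongs to the $n$-th level of Caucal's hierarchy. That level is closed
under monadic second-order (MSO) interpretations. A ranked tree obtained
by unfolding a graph of that level is generated by an automaton of
order~$n$.

The configurations from which failure can be avoided form a greatest
fixed point, and so an MSO-definable set. Keep at each choice the first
alternative that stays in this set. Contract the silent steps, writing
$\bot$ where no output follows. This is an MSO interpretation, and its
unfolding is the required tree.
\end{proof}

\subsection{The full construction}

Fix a program of order at most $n$, where $n\ge1$, and a finite set of
labels. Entries have order less than $n$. The \emph{level} of an entry
$\ell$ is $n+1-\ord(\ell)$. Levels lie between $2$ and $n+1$, and strictly
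increase from the top to the bottom of a tape. A \emph{colour} is a pair
$(a,j)$ of a label and an order $j<n$.

The automaton $\Aut$ represents an entry by a \emph{mark}, which is either
a \emph{blank} or a \emph{ticket}. A ticket for $(v,L)$ consists of the
position of $v$ in the text of the program, a label if $v$ is a shared
variable, and two sets of colours, $\col$ and $\sh$ (the \emph{shadow}).
There are finitely many marks.

The state of $\Aut$ holds the position of the token in the text of the
program, its direction, and its tape with marks in place of entries. This
is finite, since the types bound the length of tapes. The stack $s_1$
\emph{encodes} the node and the log: along the path from the root of
$\Tr$, it lists the position of each name that has been unfolded and a
mark for each argument. Rules 1, 2, 3, 5 and their mirror images are
simulated directly. They do not inspect marks, and they do not touch
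$s_2,s_3,\ldots$\,. The remaining rules are simulated as follows, with the
output of rule~6 copied.

\paragraph{Opening an entry $\ell$ of level $k$.}
\begin{enumerate}
\item If $\ell$ belongs to a shared variable, choose a label for it.
\item Examine the marks of $\inn(\ell)$, which are boundedly many and lie
  on top of $s_1$. From each ticket among them, say for $m$, collect the
  colours in its $\col$, and also $(a,\ord(m))$ if it has a label $a$.
  Replace each colour $(a,j)$ collected by $(a,\min(j,\ord(\ell)))$. Call
  the resulting set $C$.
\item Perform $\mathsf{save}_k$, attaching the colours $C$ to the snapshot
  by means of a temporary top symbol.
\item Add $C$ to the shadow of every ticket of level $k$ in
  $s_1,\ldots,s_{k-1}$ (Lemma~\ref{lem:map}).
\item Pop the marks of $\inn(\ell)$. Put on the tape a ticket for $\ell$
  with $\col=C$ and $\sh=\emptyset$.
\end{enumerate}

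\paragraph{Closing an entry $\ell$ of level $k$.}
Remove its mark from the tape, and act according to the first case that
applies.
\begin{description}
\item[Restore.] The mark is a ticket with $\col\not\subseteq\sh$. Take the
  first colour in $\col\setminus\sh$, and repeat $\mathsf{restore}_k$
  until a snapshot with that colour has been restored. Go to the
  occurrence named by the ticket.
\item[Forget.] The mark is a ticket, or the variable is not shared. In
  both cases the occurrence is known. Go there, and push one blank for
  each member of $\inn(\ell)$.
\item[Fail.] The mark is a blank and the variable is shared.
\end{description}

Entries of level $n+1$ have type $o$ and are never closed. So $s_{n+1}$ is
never read and may be omitted: \emph{$\Aut$ has order $n$}. We keep
$s_{n+1}$ in the proofs.

\section{Properties of the simulation}
\label{sect:prop}

We first show that $\Aut$ follows the token machine as long as it does
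not fail, whatever labels it chooses. We then show that it cannot fail if
it chooses them according to a correct labelling.

\subsection{Soundness}

For the analysis we attach further data to tickets and snapshots; copies
inherit these data. The opening of $\ell$ creates a ticket and a snapshot.
We call the latter \emph{the snapshot of} that ticket, and $\ell$ its
\emph{owner}. If a snapshot $\beta$ lies in the $k$-th stack of a store
$\rho$, we write $\rho|\beta$ for the result of restoring down to $\beta$.
Its first $k-1$ stacks come from $\beta$, its $k$-th stack is the part
below $\beta$, and its higher stacks are those of~$\rho$.

A \emph{view} is a pair of a store and a list of marked entries. The
\emph{main view} of a configuration consists of its store $\sigma$ and the
row. If a view $(\rho,K)$ has a ticket for $(v,L)$, with snapshot $\beta$,
then $(\rho|\beta,L)$ is a \emph{child} of that view, with the marks found
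in the first stack of $\rho|\beta$. The views of a configuration are the
main view and its descendants. The next lemma shows in particular that
they are well defined.

\begin{lemma}
\label{lem:links}
Until it fails, $\Aut$ simulates the token machine. Moreover, let a view
$(\rho,K)$ have a ticket for an entry $m=(v,L)$ of level $i$, with
snapshot $\beta$. Then:
\begin{enumerate}
\item $\beta$ lies in the $i$-th stack of $\rho$, and the first stack of
  $\rho|\beta$ encodes $v$ and $L$;
\item the shadow of the ticket is the set of the colours of the snapshots
  above $\beta$ in that stack;
\item if $\ell'$ owns one of these snapshots, then
  $m\in\cont{\out(\ell')}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on the run. Only openings and closings matter. Let
$\ell=(v_\ell,L_\ell)$ be the entry concerned, $k$ its level, $\sigma$ the
store before the step, and $R$ the list of the entries below $\ell$ on the
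tape. The members of $R$ have level greater than $k$, and the step
changes only the first $k$ stacks. So nothing changes for the tickets of
$R$ and the views descending from them.

\emph{Closing.} In the case Restore, items 1 and~2 show that the search
stops exactly at the snapshot $\beta$ of the ticket. The new store
$\sigma|\beta$ encodes the right node and log. The new main view is the
old child $(\sigma|\beta,L_\ell)$ extended by $R$. In the case Forget, a
ticket is replaced by blanks and the stacks of snapshots stay as they
are. In both cases all the views other than the main one are old views,
and 1--3 persist.

\emph{Opening.} Let $\beta$ be the new snapshot. Items 1--3 are clear for
the new ticket. Its child is $(\sigma,L_\ell)$, a part of the old main
view.

It remains to consider $(\sigma,\out(\ell))$ and its descendants. Call
this pair \emph{exposed}, and with it every child of an exposed view
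through a ticket of level less than $k$. The effect of the step on an
exposed view is to push $\beta$ on its $k$-th stack and to update the
shadows of level $k$ in its lower stacks. Restoring at a level $i\ge k$
discards both changes, so the other descendants are unchanged. We claim
that every exposed $(\rho,K)$ satisfies
\begin{quote}
$(\dagger)$\quad the members of $K$ have smaller rank than the entries
inside $\ell$, and every element of $\cont{K}$ of level $k$ belongs to
$\cont{\out(\ell)}$.
\end{quote}
For $K=\out(\ell)$ this follows from Lemma~\ref{lem:return}. Assume it for
$K$, and consider the child through a member $m$ of level less than $k$.
The statement on ranks is inherited. Let $e\in O(m)$ have level $k$, so
that $\ord(e)<\ord(m)$. The list $K$ is the log of some state of the run.
In that state $m$ is open and is inside no open entry. By
Lemma~\ref{lem:stable}, $e$ is open there. Since $\rk(e)<\rk(m)$, it
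belongs to $\cont{K}$, hence to $\cont{\out(\ell)}$. This proves
$(\dagger)$.

In an exposed view, item~1 is unaffected. Items 2 and~3 change only for
tickets of level $k$. For those, item~2 is maintained by the update of
the shadows and item~3 by $(\dagger)$.
\end{proof}

Together with Fact~\ref{fact:readback}, this gives the following.

\begin{theorem}[Soundness]
\label{th:sound}
If the labels are chosen so that no branch fails, then $\Aut$ generates
the tree of the program.
\end{theorem}

\subsection{Completeness}

Fix a correct labelling, let $\Aut$ choose its labels accordingly, and
fix a run. For labelled entries opened in this run, write
\[
p\sqsubset p'\quad\text{if $p$ and $p'$ have the same label and }
p\in O(p').
\]
We write $p\sqsubseteq p'$ when equality is allowed. The next lemma is the
only place where correctness is used.

\begin{lemma}
\label{lem:block}
If $p\sqsubset p'$, then $p$ is open throughout every period of $p'$, and
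in particular is not closed while $p'$ is open. The relation $\sqsubset$
is transitive and increases rank.
\end{lemma}
\begin{proof}
Whenever $p'$ is opened, $p$ is already open, by Fact~\ref{fact:moment}.
By correctness it cannot be closed before $p'$. Let
$p\sqsubset p'\sqsubset p''$. When $p''$ is opened, $p'$ is open, and
hence so is $p$. As $\rk(p)<\rk(p')<\rk(p'')$, we get $p\in O(p'')$.
\end{proof}

A ticket created for $\ell$ \emph{records} $\ell$, and everything recorded
by the tickets that marked $\inn(\ell)$ at its creation. Blanks record
nothing. For $p$ inside $\ell$, let $\mu(p,\ell)$ be the least order among
$p$, $\ell$ and the entries nested between them. By construction, the
colours of a ticket for $\ell$, and of its snapshot, are
\begin{equation}
\label{eq:col}
\col=\{(\text{label of }p,\ \mu(p,\ell)):
p\text{ is labelled, recorded, and inside }\ell\}.
\end{equation}

For a store $\rho=(s_1,\ldots,s_{n+1})$, let $H_k(\rho)$ be the set of the
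labelled entries that are inside the owner of an element of one of
$s_{k+1},\ldots,s_{n+1}$. Snapshots stored within other snapshots are not
counted. Put $H(\rho)=H_1(\rho)$. An entry $p$ is \emph{covered in $\rho$}
if $p\sqsubset p'$ for some $p'\in H(\rho)$.

\begin{theorem}[Completeness]
\label{th:complete}
If its labels follow a correct labelling, $\Aut$ never fails.
\end{theorem}
\begin{proof}
We prove by induction on the run that $\Aut$ has not failed and that the
following invariants hold, where $\sigma$ is the current store.
\begin{enumerate}
\item[(I1)] Every element of $H(\sigma)$ is open.
\item[(I2)] In each view $(\rho,K)$, a labelled $p\in\cont{K}$ is covered
  in $\rho$ if (a) no ticket of $K$ records it, or if (b) it is a member
  of $K$ and belongs to $H(\rho)$.
\item[(I3)] If a view $(\rho,K)$ has a ticket for $m$ of level $i$, with
  snapshot $\beta$, then every $p\in H(\rho|\beta)$ either belongs to
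  $O(m)$ or satisfies $p\sqsubseteq p'$ for some $p'\in H_i(\rho)$.
\end{enumerate}
They hold initially, and only openings and closings affect them. Let
$\ell$, $L_\ell$, $k$, $\sigma$ and $R$ be as in the proof of
Lemma~\ref{lem:links}. We first derive a consequence of the invariants
before the step:
\begin{quote}
$(*)$\quad if $p\in H(\sigma)\cap\cont{R}$, then $p\sqsubseteq p'$ for
some $p'\in H_k(\sigma)$.
\end{quote}
Choose $p'\in H(\sigma)$ of greatest rank with $p\sqsubseteq p'$. It is
open by (I1), and $\rk(p')\ge\rk(p)$, so $p'\in\cont{R}$. By transitivity
it is not covered. By (I2), then, it is recorded and is not a member of
the row. So it is inside a member of $R$ that has a ticket. The snapshot
of this ticket lies in a stack of $\sigma$ of index greater than $k$, by
Lemma~\ref{lem:links}. Hence $p'\in H_k(\sigma)$.

\medskip\noindent\emph{Opening of $\ell$.}
The only possible new elements of $H(\sigma)$ are inside $\ell$, and they
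are open. This gives (I1).

In the main view and the exposed views, covered entries stay covered and
the unrecorded entries remain the same. So (I2a) persists. No new instance
of (I2b) arises. Indeed, the members of $R$ and of the exposed lists are
not inside $\ell$, by Fact~\ref{fact:moment} and $(\dagger)$. The entry
$\ell$ is not inside itself, and it is not in $H(\sigma)$ because it was
not open.

For an old ticket of level $i\ge k$ in these views, the two sets in (I3)
are unchanged. For one of level $i<k$, the entries added to the first set
are also added to the second. The child of the new ticket is
$(\sigma,L_\ell)$, which inherits (I2) and (I3) from the old main view.
For the new ticket itself, let $p\in H(\sigma)$. It was open, so it lies
in $O(\ell)$ or in $\cont{R}$, and (I3) follows from $(*)$. All other
views are unchanged.

\medskip\noindent\emph{Closing of $\ell$.}
By (I1) and Lemma~\ref{lem:block}, $\ell$ is not covered in $\sigma$. So by
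(I2a), if $\ell$ is labelled then its mark is a ticket, and $\Aut$ does
not fail. By (I2b), $\ell\notin H(\sigma)$, so all elements of $H(\sigma)$
are still open after the step. The views other than the main one are old
views. There remain two cases for the main view.

\medskip\noindent\emph{Case Restore.}
The new store is $\sigma'=\sigma|\beta$, and
$H_k(\sigma)\subseteq H(\sigma')$. Let $p\in H(\sigma')$. By (I3), either
$p\in O(\ell)$, or $p\sqsubseteq p'$ with $p'\in H_k(\sigma)$. In both
cases $p$ is open after the step, in the second by
Lemma~\ref{lem:block}. This gives (I1).

The new row is $L_\ell R$. For $L_\ell$, (I2) and (I3) come from the old
child view. For $R$, (I3) is unchanged, and we check (I2).

If $p\in\cont{R}$ is covered in $\sigma$, then it is covered in $\sigma'$.
Indeed, an entry of $H(\sigma)$ that covers it is open and has greater
rank, so it lies in $\cont{R}$, and $(*)$ applies to it. This gives (I2a).
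Now let a member $m$ of $R$ belong to $H(\sigma')$. Since
$m\notin O(\ell)$, (I3) gives $m\sqsubseteq p'$ with $p'\in H(\sigma)$. If
$m\ne p'$, then $m$ is covered in $\sigma$. If $m=p'$, it is covered in
$\sigma$ by the old (I2b). Either way it is covered in $\sigma'$.

\medskip\noindent\emph{Case Forget.}
The stacks of snapshots do not change, so (I1) and (I3) persist. For (I2)
it suffices to show that every labelled $p$ inside $\ell$ is covered in
$\sigma$. This is already known if $p$ was not recorded. Assume that it
was. Then $\ell$ had a ticket, and $\col\subseteq\sh$ since Restore did not
apply.

Let $a$ be the label of $p$ and let $j=\mu(p,\ell)$. By~\eqref{eq:col},
$(a,j)$ is in $\col$, and so in $\sh$. By Lemma~\ref{lem:links}, the
$k$-th stack of $\sigma$ holds a snapshot with this colour, whose owner
$\ell'$ satisfies $\ell\in\cont{\out(\ell')}$. By~\eqref{eq:col} again,
some $p'$ inside $\ell'$ has label $a$ and $\mu(p',\ell')=j$. In
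particular $p'\in H(\sigma)$.

Let $e$ be an entry of order $j$ among $p$, $\ell$ and those nested between
them. Consider the state just after an opening of $\ell'$. There $e$ is
open, because $e\in\cont{\out(\ell')}$, and $\rk(e)<\rk(p')$ by
Lemma~\ref{lem:return}. The open entries having $p'$ inside are $\ell'$ and
those nested between $p'$ and $\ell'$. These entries, and $p'$ itself, have
order at least $j$. Lemma~\ref{lem:stable} therefore gives $e\in O(p')$.
Since $p$ is $e$ or is inside $e$, also $p\in O(p')$. Thus $p\sqsubset p'$,
and $p$ is covered.
\end{proof}

\subsection{Back to Elementary Affine Logic}

We now close the circle. For EAL, the next proposition is the known
soundness of the abstract algorithm~\cite{Asperti,BCD}, stated in terms of
Definition~\ref{def:correct}.

\begin{proposition}
\label{prop:labels}
Safe programs and EAL-typeable programs have correct static labellings.
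\end{proposition}
\begin{proof}
It suffices to ensure that, when a labelled entry is closed, no open entry
of greater rank has the same label. Indeed, assume this, and suppose that
$\ell$ is closed while an entry $p$ with the same label, opened more
recently, is open. Then $\rk(p)<\rk(\ell)$, so $p\in O(\ell)$, and $p$ was
open at the last opening of $\ell$. Hence $p$ has been closed while $\ell$
was open, against the assumption. By Fact~\ref{fact:moment}, we must
therefore show that the label of $\ell$ does not occur in $\cont{R}$.

In a safe program, label a variable by its order. For any entry $m$, the
members of $\inn(m)$ have the types of arguments in which the variable of
$m$ is free. So no entry inside $m$ has greater order than $m$. All
elements of $\cont{R}$ thus have order less than $\ord(\ell)$.

In an EAL-typed program, the \emph{depth} of a subterm is the number of
boxes containing it. Give an entry the depth of its binder (or of its
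constant), and use depths as labels. In the type of a subterm of depth
$d$, decorate each arrow with $d$ plus the number of $!$ above it, and
erase the $!$. Crossing the border of a box does not change the decorated
type, so the erased program is well typed with decorated types. By
induction on runs, an entry of depth $d$ on the tape selects the left side
of an arrow decorated by $d$, and in a log it corresponds to the argument
of an application of depth $d$.

The applications between a binder and its variable are at least as deep
as the binder. So the entries inside $m$ are at least as deep as $m$. If
$\ell$ has depth $d$ and its variable is shared, the type of this variable
begins with $!$, so its arrows are decorated by numbers greater than $d$.
Hence all elements of $\cont{R}$ have depth greater than $d$.
\end{proof}

\begin{proposition}
\label{prop:eal}
From an automaton of order $n\ge1$ one can compute a program of order $n$
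that generates the same tree and is both safe and EAL-typeable.
\end{proposition}
\begin{proof}
We use the translation of~\cite{KNU}, and add boxes to it. Let the states
be $1,\ldots,h$. Define
\[
A_n=o,\qquad
A_{k-1}=\underbrace{!A_k\lin\cdots\lin{!A_k}}_{h}\lin{!A_k}.
\]
The erasure of $A_k$ has order $n-k$. For each state $q$ and top symbol
$\gamma$ there is a name $F_{q,\gamma}:A_0$, with an equation
$F_{q,\gamma}=\lam\vec x^{\,1}\cdots\lam\vec x^{\,n}.B$. The vector
$\vec x^{\,k}$ has $h$ components. The component $x^k_p$ stands for the
behaviour in state $p$ after the $k$-th stack has been popped, as a
function of the higher stacks. The body $B$ depends on the transition:
\[
\begin{array}{ll}
\text{output }c,\text{ go to }q_1,\ldots,q_r:&
 c\,(F_{q_1,\gamma}\,\vec x^{\,1}\cdots\vec x^{\,n})\cdots
    (F_{q_r,\gamma}\,\vec x^{\,1}\cdots\vec x^{\,n})\\[2pt]
\text{pop }(k=1)\text{ or }\mathsf{restore}_k,\text{ go to }p:&
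 x^k_p\,\vec x^{\,k+1}\cdots\vec x^{\,n}\\[2pt]
\text{push }\delta,\text{ go to }p:&
 F_{p,\delta}\,\vec G^{1}\,\vec x^{\,2}\cdots\vec x^{\,n}\\[2pt]
\mathsf{save}_k,\text{ go to }p:&
 F_{p,\gamma}\,\vec x^{\,1}\cdots\vec x^{\,k-1}\,\vec G^{k}\,
 \vec x^{\,k+1}\cdots\vec x^{\,n}
\end{array}
\]
Here $G^k_i=F_{i,\gamma}\,\vec x^{\,1}\cdots\vec x^{\,k}$, and $B=\bot$ if
there is no transition. Put $\Omega_n=\bot$ and
$\Omega_{k-1}=\lam\vec x.\,!(\Omega_k)$, so that $\Omega_k:A_k$. The main
equation applies the name of the initial state and symbol to $h$ copies of
the erasure of $\Omega_k$, for $k=1,\ldots,n$. Each transition is one
unfolding followed by head $\beta$-steps, so the trees agree. An argument
of order $n-k$ has only free variables $x^i_p$ with $i\le k$, so the
program is safe.

To type an equation in EAL, put $n$ nested boxes in it, the $k$-th being
the body of $\lam\vec x^{\,k}$. The variables $x^k_p$ get type $!A_k$ at
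depth $k-1$, so they may be shared. The innermost box contains the head
constant of $B$, if any. The arguments of that constant, or $B$ itself if
there is none, are substituted into this box.

Each term to be typed, of order $n-k$ with $1\le k\le n$, is either a
variable $x^k_p$ or has the form $U_0\,U_1\cdots U_h$, where $U_0$ has
order $n-k+1$ and the other $U_i$ have order $n-k$. We place it at depth
$k-1$, with type $!A_k$. If $k=1$, then $U_0$ is a name, of type $A_0$ and
outside all boxes. If $k>1$, replace $U_0$ by a fresh variable of type
$A_{k-1}$ of the $(k-1)$-th box. Substitute for this variable the term
$U_0$, typed recursively with $!A_{k-1}$ at depth $k-2$. The abstraction
on $\vec x^{\,k}$ then has type $A_{k-1}$, as required. The main equation
is typed in the same way, without the abstractions and with $!(\Omega_k)$
in place of the variables. It gets the type $!^n o$.
\end{proof}

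\begin{theorem}[Main theorem]
\label{th:main}
Let $n\ge1$. For a tree $t$ the following are equivalent:
\begin{enumerate}
\item $t$ is generated by an oracle-free program of order at most $n$;
\item $t$ is generated by a program of order at most $n$ with a correct
  static labelling;
\item $t$ is generated by an EAL-typeable program of order at most $n$;
\item $t$ is generated by a safe program of order at most $n$;
\item $t$ is generated by a pushdown automaton of order $n$.
\end{enumerate}
From a program of order $n$ with a correct static labelling one can
compute an equivalent EAL-typed program of order $n$.
\end{theorem}
\begin{proof}
($1\Rightarrow5$) By Theorem~\ref{th:complete}, $\Aut$ can avoid failure on
all branches. By Lemmas~\ref{lem:map} and~\ref{lem:choice}, some way of
doing so yields the tree of an ordinary automaton of order $n$. By
Theorem~\ref{th:sound}, that tree is $t$.

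Proposition~\ref{prop:eal} gives $5\Rightarrow3$ and $5\Rightarrow4$.
Proposition~\ref{prop:labels} gives $3\Rightarrow2$ and $4\Rightarrow2$.
Finally, $2\Rightarrow1$ is trivial. With a static labelling, $\Aut$ has
no choices to make, and Proposition~\ref{prop:eal} applies to it after
Lemma~\ref{lem:map}.
\end{proof}

\begin{corollary}
\label{cor:sep}
There is a program of order 2 that is not equivalent to any oracle-free
program, whatever its order and whatever the finite number of labels.
\end{corollary}
\begin{proof}
Parys~\cite[Theorem~1.1]{Parys} gives a tree that is generated by a
recursion scheme of order 2, and by no pushdown automaton of any order.
Apply Theorem~\ref{th:main}.
\end{proof}

The program in question is a simple one. Its tree describes the following
task: read a stream of brackets and stars and, on request, report how many
stars came before the last bracket that is still open.

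\section{Conclusions}

For simply typed recursive programs, EAL already expresses everything that
can be computed by correctly matching finitely many labels. A more liberal
type system may accept more programs as they are written, but it cannot
accept a new behaviour. Nor can any compiler into this language eliminate
the oracle altogether: for the program of Corollary~\ref{cor:sep}, fans
must carry an unbounded amount of information, however the program is
rewritten.

The characterization is up to equality of the generated trees. It does not
say that an oracle-free term is itself typeable in EAL, and our translation
is not meant to preserve the number of reduction steps. Whether some
translation preserves it up to a polynomial is a natural question, which
we leave open. Simple types are also essential to the argument, since
they bound the length of the tape and the number of levels. We make no
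claim about polymorphic or recursive types.

\end{document}
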